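\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\A{\mathcal A}
\def\T{\mathcal T}
\def\G{\mathcal G}
\def\g{{\boldsymbol\gamma}}
\def\tm{\widetilde\mu}
\def\eps{\epsilon}

\begin{document}
\title{Multifractal analysis of planar self-affine Mandelbrot measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a Mandelbrot measure built on an $m\times\ell$ grid with $m<\ell$, so that it lives on a random Bedford--McMullen carpet. We determine the increasing part of its Hausdorff spectrum, for Euclidean balls, with no separation condition, and almost surely at all exponents at once. It is the maximum of two explicit Legendre transforms, and it obeys a variational principle. We obtain the decreasing part under an additional hypothesis, which holds for all deterministic weights and for identically distributed positive weights with finite moments. Unlike in the self-similar case and in the deterministic self-affine case, the spectrum need not be concave, even for lognormal weights. It can also jump inside its domain.
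\end{abstract}
\maketitle

\section{Introduction}

Mandelbrot's cascades \cite{Ma} describe intermittency by distributing mass randomly along a grid. For stratified media the natural grid is anisotropic, and Schertzer and Lovejoy \cite{SL} proposed anisotropic cascades as models of rain and clouds. In the plane, one fixes integers $2\le m<\ell$ and obtains a random measure $\mu$ on $[0,1]^2$ such that
\begin{equation}\label{sa}
\mu=\sum_{i=0}^{m-1}\sum_{j=0}^{\ell-1}W_{i,j}\,\mu^{(i,j)}\circ S_{i,j}^{-1},\qquad S_{i,j}(z_1,z_2)=\Big(\frac{z_1+i}{m},\frac{z_2+j}{\ell}\Big).
\end{equation}
Here $W=(W_{i,j})$ is a non-negative random vector, whose entries may be dependent and may vanish. The $\mu^{(i,j)}$ are copies of $\mu$, independent of each other and of $W$. The support $K$ of $\mu$ is a random Bedford--McMullen carpet. The multifractal analysis of $\mu$ asks for the Hausdorff dimensions of the sets
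$$
E(\mu,\alpha)=\Big\{z\in K:\ \lim_{r\to0+}\frac{\log\mu(B(z,r))}{\log r}=\alpha\Big\}.
$$

The answer is known when either the anisotropy or the randomness is removed. For self-similar cascades it is the Legendre transform of an explicit function \cite{HW,Fa,Mo,Ba,AB}. For deterministic weights and $m<\ell$ it is again a Legendre transform. This was found by King \cite{Ki} under a separation condition, and extended by Olsen \cite{Ol} and by Barral and Mensi \cite{BM}; Jordan and Rams \cite{JR} removed the separation condition. Fraser and Olsen \cite{FO} treated a different random model, in which all the rectangles of one generation share the same weights.

For the measures \eqref{sa}, Gatzouras and Lalley \cite{GL} computed $\dim_HK$. Barral and Feng analysed the projection of $\mu$ on a principal axis \cite{BF1}, and used it to compute $\dim(\mu)$ \cite{BF2}; see \cite{BB} for more general sponges. To our knowledge, the spectrum $\alpha\mapsto\dim_HE(\mu,\alpha)$ has remained unknown, even for independent lognormal weights.

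In this paper we compute its increasing part under a moment assumption only (Theorem~\ref{INC}), and the whole spectrum for a class which contains the lognormal and the deterministic cases (Theorem~\ref{DEC}). In general it is not a Legendre transform, but the maximum of two of them. The reason is that a ball meets a long stack of thin rectangles of the construction. Its mass comes either from the bulk of the stack, or from one exceptionally heavy rectangle. The second alternative brings nothing new for deterministic weights, but for random weights it creates a second branch of the spectrum. For instance, take $m=2$, $\ell=4$ and independent lognormal weights of mean $1/8$ with $\mathrm{Var}(\ln W_{i,j})=2\ln2$. Then almost surely
\begin{equation}\label{intro}
\dim_HE(\mu,\alpha)=\begin{cases}
3-(2-\frac\alpha2)^2&\text{if }4-2\sqrt3\le\alpha\le1,\\[2pt]
\min\big(3-(\frac52-\alpha)^2,\ 2-\frac12(\frac52-\alpha)^2\big)&\text{if }1\le\alpha\le\frac52+\sqrt3,
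\end{cases}
\end{equation}
and the other level sets are empty. At $\alpha=1$ the slope jumps \emph{up} from $3/2$ to $3$. Thus no choice of a free energy function makes the multifractal formalism valid for this measure. Non-concave spectra were known for some self-similar measures with overlaps \cite{Te}; here there are no overlaps.

The upper bound rests on two new ingredients. Proposition~\ref{summax} bounds the mass of every stack, up to a polynomial factor, by the contribution of a single rectangle of some intermediate generation. Lemma~\ref{twoscale} extends the two-scale argument of McMullen \cite{Mc} and King to an intermediate generation that we cannot choose. To pass to Euclidean balls we use an idea of Jordan and Rams. For the lower bound we use slowly varying inhomogeneous Mandelbrot measures, built simultaneously as by Attia and Barral \cite{AB}, together with Peyri\`ere's change of probability \cite{KP}. The additional work there is to find the exact mass of the stack around a typical point.

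Section~\ref{PRE} fixes the setting. Section~\ref{MAIN} states the results, and Section~\ref{EXA} gives examples. The proofs occupy Sections~\ref{DUAL} to~\ref{LOW}. They use three estimates for the projection of $\mu$, which are established in Section~\ref{MEST}. Section~\ref{FIN} lists what is left open.

\section{Preliminaries on self-affine Mandelbrot measures}\label{PRE}

We write $\log$ for the logarithm in base $m$, and we agree that $0^q=0$ for all $q\in\R$. Set
$$
\theta=\frac{\ln m}{\ln\ell}\in(0,1),\qquad A_i(q)=\E\sum_{j}W_{i,j}^q,\qquad I=\{i:A_i(0)>0\},
$$
and $\Lambda_i=\log A_i$ for $i\in I$. These are convex functions. Let $\mathcal D$ be the interior of the set where all the $A_i$ are finite. We always assume that
\begin{equation}\label{hyp}
\sum_iA_i(1)=1,\qquad\sum_iA_i'(1)<0,\qquad[0,\infty)\subset\mathcal D.
\end{equation}
By convexity, $\sum_iA_i(0)>1$.

\subsection{Construction}
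Let $\A=\{0,\dots,m-1\}\times\{0,\dots,\ell-1\}$. We write words as $w=(u,v)\in\A^n$ and sequences as $\omega=(x,y)\in\A^\N$. Prefixes are denoted by $w_{|t}$, cylinders by $[w]$, and the coding map by $\Pi:\A^\N\to[0,1]^2$. Attach an independent copy $W(w)$ of $W$ to each word, and put
$$
Q(w)=\prod_{t=1}^{|w|}W_{w_t}(w_{|t-1}),\qquad Y=\lim_{n\to\infty}\sum_{w\in\A^n}Q(w).
$$
A superscript $w$ indicates the same object built from the subtree rooted at $w$, and $Y(w)=Y^w$. Then $\tm([w])=Q(w)Y(w)$ defines a measure on $\A^\N$, and $\mu=\Pi_*\tm$. We set $\widetilde K=\{\omega:Q(\omega_{|n})>0\text{ for all }n\}$ and $K=\Pi(\widetilde K)$.

We use the following facts. One has $\E(Y)=1$, and $\E(Y^q)<\infty$ if $q>1$ and $\sum_iA_i(q)<1$ \cite{KP,DL}. Almost surely $K=\mathrm{supp}(\mu)$ \cite[Proposition A.1]{BF1}.

\subsection{Approximate squares}
For words $u,v$ of any lengths, $R(u,v)$ is the product of the closed $m$-adic interval coded by $u$ and the closed $\ell$-adic interval coded by $v$. Given $n$, we always write $k=\lceil\theta n\rceil$. An \emph{approximate square} of generation $n$ is a set $[u]\times[v]$ with $u\in I^n$ and $|v|=k$. Both sides of $R(u,v)$ then lie between $m^{-n}/\ell$ and $m^{-n}$. We put $B_n(\omega)=[x_{|n}]\times[y_{|k}]$. The projection of $\tm$ gives to $[u]$ the mass
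$$
Z(u)=\sum_{|v|=|u|}Q(u,v)Y(u,v),
$$
and an approximate square satisfies
\begin{equation}\label{sq}
\tm([u]\times[v])=Q(w)\,Z^w(u_{k+1}\cdots u_n),\qquad w=(u_{|k},v).
\end{equation}

Let $\Delta$ be the simplex of probability vectors on $I$, and $H(p)=-\sum_ip_i\log p_i$. A function $\varphi$ on $I$ is extended to words and to $\Delta$ by $\varphi(u)=\sum_t\varphi(u_t)$ and $\varphi(p)=\sum_ip_i\varphi(i)$. We write $\Lambda_u(q)$ and $\Lambda_p(q)$ in the same way. Finally, we set
$$
P_s(i)=\Lambda_i(s)/s\qquad(0<s\le1).
$$

\section{Main results}\label{MAIN}

\subsection{The increasing part of the spectrum}
Define
$$
\Phi(q,b,c)=\log\sum_{i\in I}A_i(q/b)^{\theta b}\,A_i(q/c)^{(1-\theta)c}.
$$
For $q>0$ let
$$
\beta_1(q)=\min_{\theta\le b\le1}\Phi(q,b,b),\qquad\beta_2(q)=\inf\{\Phi(q,b,c):\ 1\le b\le1/\theta,\ c\ge q\},
$$
and set
$$
f_j(\alpha)=\inf_{q>0}\,(q\alpha+\beta_j(q)),\qquad f=\max(f_1,f_2).
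$$

To state the variational principle, for $\tau=(p,e)\in\Delta\times\R$ we put
\begin{align*}
h(\tau)&=\inf_{r\in\mathcal D}(\Lambda_p(r)-re),&D(\tau)&=H(p)+\min(h(\tau),\theta h(\tau)),\\
F(p)&=\inf_{0<s\le1}P_s(p),&a(\tau)&=-\theta e-(1-\theta)\max(e,F(p)).
\end{align*}
One should think of $p$ as the digit frequencies of $x$, of $e$ as the growth rate of $Q(\omega_{|n})$, and of $F(p)$ as the typical growth rate of $Z(x_{|n})$. The functions $h$ and $D$ are concave and upper semicontinuous, so the sets
$$
\T=\{\tau:D(\tau)\ge0\},\qquad\T_+=\{(p,e)\in\T:e\ge\Lambda_p'(0)\}
$$
are convex. For fixed $p$, the function $h$ attains its maximum $\Lambda_p(0)$ at $e=\Lambda_p'(0)$. Hence $D$ is maximal at $\tau_0=(p^0,\Lambda'_{p^0}(0))$, where $p^0$ is the unique maximizer of $H(p)+\min(\Lambda_p(0),\theta\Lambda_p(0))$. The entries of $p^0$ are positive, because $H$ has infinite slope at the boundary of $\Delta$. Also $D(\tau_0)\ge\theta\log\sum_iA_i(0)>0$. We set $\alpha_0=a(\tau_0)$.

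Let $E^{\le}(\alpha)$ be the set of points of $K$ where the upper local dimension of $\mu$ is at most $\alpha$. Let $E^{\ge}(\alpha)$ be the set of those where the lower local dimension is at least $\alpha$.

\begin{thm}\label{INC}
Assume \eqref{hyp}. Almost surely on $\{\mu\ne0\}$, the following holds for all $\alpha\le\alpha_0$. If $f(\alpha)<0$, then $E^\le(\alpha)=\emptyset$. Otherwise $E(\mu,\alpha)\neq\emptyset$ and
$$
\dim_HE(\mu,\alpha)=\dim_HE^\le(\alpha)=f(\alpha)=\max\{D(\tau):\ \tau\in\T_+,\ a(\tau)=\alpha\}.
$$
\end{thm}

\begin{rem}
By the minimax theorem, $f(\alpha_0)=D(\tau_0)=\min_{\theta\le\lambda\le1}\log\sum_{i}A_i(0)^\lambda$. This is the value of $\dim_HK$ found in \cite{GL}, so Theorem~\ref{INC} covers the whole increasing part, endpoints included. For $p_i=A_i(1)$ and $e=\Lambda_p'(1)$, both $a(\tau)$ and $D(\tau)$ equal the value of $\dim(\mu)$ found in \cite{BF2}.
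\end{rem}

\subsection{The decreasing part of the spectrum}
We say that $(\mathcal H)$ holds if:
\begin{itemize}
\item[(H1)] $\mathcal D=\R$;
\item[(H2)] each column $i\in I$ either has at least two positive weights almost surely, or has almost surely exactly one, whose value is not random;
\item[(H3)] the functions $s\mapsto P_s(i)$, $i\in I$, have a common minimizer $s_0$ in $(0,1]$.
\end{itemize}
Given (H2), condition (H3) is automatic if the columns are identically distributed. It holds with $s_0=1$ if $\Lambda_i'(1)\le\Lambda_i(1)$ for all $i\in I$. Under $(\mathcal H)$ we define
$$
\beta_-(q)=\min_{1\le b\le1/\theta}\Phi(q,b,q/s_0)\quad(q<0),\qquad f_-(\alpha)=\inf_{q<0}\,(q\alpha+\beta_-(q)).
$$

\begin{thm}\label{DEC}
Assume \eqref{hyp} and $(\mathcal H)$. Almost surely, the following holds for all $\alpha\ge\alpha_0$. If $f_-(\alpha)<0$, then $E^\ge(\alpha)=\emptyset$. Otherwise $E(\mu,\alpha)\ne\emptyset$ and
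$$
\dim_HE(\mu,\alpha)=\dim_HE^\ge(\alpha)=f_-(\alpha)=\max\{D(\tau):\ \tau\in\T,\ a(\tau)=\alpha\}.
$$
\end{thm}

\begin{rem}
Deterministic weights satisfy $(\mathcal H)$ with $s_0=1$, and $b\mapsto A_i(q/b)^b$ is then non-decreasing. So $\beta_2$ and $\beta_-$ reduce to King's function $\log\sum_iA_i(q)^\theta A_i(1)^{(1-\theta)q}$. Moreover $\beta_1\le\beta_2$, since $W_{i,j}\le A_i(1)$. We recover the theorem of \cite{Ki,JR}.
\end{rem}

\section{Phase transitions. Two examples}\label{EXA}

\begin{ex}[Lognormal cascades]
Let $W_{i,j}=(m\ell)^{-1}\exp(\sigma N_{i,j}-\sigma^2/2)$, where the $N_{i,j}$ are standard Gaussian variables and $0<\sigma^2<2\ln\ell$. Then $(\mathcal H)$ holds with $s_0=1$, we have $F\equiv-1$, and the best $p$ is uniform. Put
$$
e(r)=\frac{\sigma^2(r-\frac12)-\ln(m\ell)}{\ln m},\qquad h(r)=\frac{\ln\ell-\sigma^2r^2/2}{\ln m}.
$$
The graph of the spectrum is the curve
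$$
r\mapsto\big(-\theta e(r)-(1-\theta)\max(e(r),-1),\ 1+\min(h(r),\theta h(r))\big),\qquad|r|\le r_{\max}=\frac{\sqrt{2\ln(m\ell)}}{\sigma}.
$$
Let $r_c=\sqrt{2\ln\ell}/\sigma$ and $r_*=(1+r_c^2)/2>r_c$, so that $h(\pm r_c)=0$ and $e(r_*)=-1$. The slope of the curve is $r$ if $|r|<r_c$ or $r>r_*$, and $r/\theta$ on the remaining intervals. There are concave corners at $\pm r_c$, and there is a convex corner at $r_*$ if $r_*<r_{\max}$. Thus, for every grid with $m<\ell$, the spectrum is not concave when $\sigma$ lies in the non-empty interval
$$
\sqrt{2\ln(m\ell)}-\sqrt{2\ln m}<\sigma<\sqrt{2\ln\ell}.
$$
Formula \eqref{intro} is the case $e(r)=2r-4$, $h(r)=2-r^2$.
\end{ex}

\begin{ex}[A discontinuous spectrum]
Take $m=3$, $\ell=9$ and $\eps=1/100$. In each of the columns $1$ and $2$, one cell has weight $3^{-a_*}$ with probability $3^{-1/2}$ and weight $0$ otherwise; the other cells are empty. The nine cells of column $0$ have weight $3^{-a_*-1-\eps}$. The number $a_*$ is fixed by $\sum_iA_i(1)=1$. The $\Lambda_i$ are affine, so $p$ determines $e$ on $\T$. Writing $t=p_0$, we get
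$$
h(\tau)=(5t-1)/2,\qquad a(\tau)=a_*+(1+\eps)t-\tfrac12\max(h(\tau),0).
$$
For $p=(0,\frac12,\frac12)$ we have $a=a_*$ and $D=\log_32-\frac12>0$. For $t=1$ we have $a=a_*+\eps$ and $D=1$. On the other hand, $a<a_*+\eps$ forces $t<\eps$, hence $D<1/4$. In particular $\alpha_0>a_*+\eps$, since $\eps\le p^0_0<1$. So the spectrum takes its values in $(0,1/4)$ on $[a_*,a_*+\eps)$, and is at least $1$ on $[a_*+\eps,\alpha_0]$.
\end{ex}

\section{Proof of the theorems: Convexity and duality}\label{DUAL}

The map $(q,b)\mapsto b\Lambda_i(q/b)$ is convex for $b>0$. Hence $\Phi$ is convex on $(0,\infty)^3$.

\begin{lem}\label{mult}
Let $d>f(\alpha)$. There exist $q>0$, $b\in[1,1/\theta]$ and $c\ge q$ such that $q\alpha+\Phi(q,b,c)<d$ and one of the following holds:
\begin{itemize}
\item[(i)] $b=1$ and $c\le1$;
\item[(ii)] $c\ge b$, and $q'\alpha+\log\sum_iA_i(q')<d$ for some $q'>0$.
\end{itemize}
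\end{lem}

\begin{proof}
The set $U=\{(q,b,c)\in(0,\infty)^3:q\alpha+\Phi(q,b,c)<d\}$ is convex. It contains a point $(q_1,b_1,b_1)$ with $b_1\le1$, and a point $(q,b,c)$ with $1\le b\le1/\theta$ and $c\ge q$. Let $\bar b=\theta b+(1-\theta)c$. By convexity of $b\mapsto b\Lambda_i(q/b)$, we have $(q,\bar b,\bar b)\in U$.

If $\bar b<1$, then $c<\bar b$. The segment from $(q,b,c)$ to $(q,\bar b,\bar b)$ then contains a point $(q,1,c')$ with $c\le c'<1$, which gives (i).

If $\bar b\ge1$, the segment from $(q_1,b_1,b_1)$ to $(q,\bar b,\bar b)$ contains a point $(q',1,1)$. So (ii) holds with $(q,b,c)$ if $c\ge b$, and with $(q,\bar b,\bar b)$ if $c<b$.
\end{proof}

From now on, $\T_*$ stands for $\T$ if $(\mathcal H)$ holds, and for $\T_+$ otherwise.

\begin{lem}\label{cont}
If $(p,e)\in\T_*$ and $\Lambda_p(0)\le0$, then $F(p)\le e$. The function $a$ is continuous on $\T_*$.
\end{lem}

\begin{proof}
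If $\Lambda_p(0)\le0$, letting $s\to0$ gives $F(p)\le\Lambda_p'(0)$. On $\T_+$ this is at most $e$. Under $(\mathcal H)$, such a $p$ is carried by the columns with one cell. Then $\Lambda_p$ is linear, and $h>-\infty$ forces $e=\Lambda_p'(0)$.

The function $F$ is upper semicontinuous. It is continuous on $\{\Lambda_p(0)>0\}$, where the infimum can locally be restricted to a compact set of values of $s$. At the other points of $\T_*$, the function $\max(e,F(p))$ equals its continuous minorant $e$, so it is lower semicontinuous there too.
\end{proof}

\begin{lem}\label{dual}
If $\alpha\le\alpha_0$ and $f(\alpha)\ge0$, there is $\tau\in\T_+$ with $a(\tau)=\alpha$ and $D(\tau)\ge f(\alpha)$. Under $(\mathcal H)$, if $\alpha\ge\alpha_0$ and $f_-(\alpha)\ge0$, there is $\tau\in\T$ with $a(\tau)=\alpha$ and $D(\tau)\ge f_-(\alpha)$.
\end{lem}

\begin{proof}
On the segment from $\tau$ to $\tau_0$, the function $a$ is continuous and $D\ge D(\tau)$. So it suffices to obtain $a(\tau)\le\alpha$ in the first statement, and $a(\tau)\ge\alpha$ in the second. We have
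$$
\Phi(q,b,c)=\max_{p\in\Delta}\big(H(p)+\theta b\Lambda_p(q/b)+(1-\theta)c\Lambda_p(q/c)\big).
$$
The bracket is continuous, concave in $p$ and convex in the other variables, and $\Delta$ is compact. By Sion's minimax theorem \cite{Si}, the maximum can be exchanged with the infimum defining $f_1$, $f_2$ or $f_-$.

Suppose that $f(\alpha)=f_2(\alpha)$. We obtain $p\in\Delta$ such that
$$
H(p)+q\alpha+\theta b\Lambda_p(q/b)+(1-\theta)qF(p)\ge f(\alpha)\qquad(q>0,\ 1\le b\le1/\theta).
$$
Thus $F(p)$ is finite. Define $e^*$ by $\theta e^*+(1-\theta)F(p)=-\alpha$. With $r=q/b$ and $\lambda=\theta b$, the inequality reads
\begin{equation}\label{saddle}
H(p)+\lambda(\Lambda_p(r)-re^*)\ge f(\alpha)\qquad(r>0,\ \theta\le\lambda\le1).
\end{equation}
If $f(\alpha)=f_1(\alpha)$, we obtain \eqref{saddle} in the same way, with $e^*=-\alpha$ and $\lambda=b$. In both cases let $\tau=(p,\max(e^*,\Lambda_p'(0)))$. Then $h(\tau)=\inf_{r>0}(\Lambda_p(r)-re^*)$, so $D(\tau)\ge f(\alpha)$. Also $a(\tau)\le\alpha$.

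For $f_-$ we argue as for $f_2$, using $F=P_{s_0}$. We get \eqref{saddle} for $r<0$, with $f_-$ in place of $f$. Take $e=\min(e^*,\Lambda_p'(0))$, so that $D(p,e)\ge f_-(\alpha)$. Since $\Lambda_p(0)\ge0$, convexity gives $e\le\Lambda_p'(0)\le F(p)$. Hence $a(p,e)\ge\alpha$.
\end{proof}

In view of Lemma~\ref{dual}, both theorems follow from the next two propositions.

\begin{pro}\label{UB}
Almost surely, for all $\alpha$, we have $\dim_HE^\le(\alpha)\le f(\alpha)$ and, under $(\mathcal H)$, $\dim_HE^\ge(\alpha)\le f_-(\alpha)$. A negative bound means that the set is empty.
\end{pro}

\begin{pro}\label{LB}
Almost surely on $\{\mu\neq0\}$, for all $\tau\in\T_*$, the set $E(\mu,a(\tau))$ is non-empty and has Hausdorff dimension at least $D(\tau)$.
\end{pro}

\section{Proof of the theorems: Upper bounds}\label{UPP}

We use two estimates, which are proved in Section~\ref{MEST}.

\begin{pro}\label{summax}
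Let $s\in(0,1]$. Almost surely, for $n$ large enough, the mass of every approximate square $[u]\times[v]$ of generation $n$ is at most $(4\ell n^3)^{1/s}$ times the largest of the numbers
$$
\tm([u]\times[v'])\quad(|v'|=n),\qquad Q(u_{|t},v')\,m^{P_s(u)-P_s(u_{|t})}\quad(k\le|v'|=t\le n),
$$
where $v'$ ranges over the words with prefix $v$.
\end{pro}

\begin{pro}\label{unif}
Assume $(\mathcal H)$ and let $\eps>0$. Almost surely, for $n$ large enough, every approximate square of generation $n$ satisfies
$$
\tm([u]\times[v])\ge Q(u_{|k},v)\,m^{P_{s_0}(u)-P_{s_0}(u_{|k})-\eps n}.
$$
\end{pro}

\subsection{Lemmas}

\begin{lem}\label{cover}
For each $n$, consider a finite family of rectangles $R$ of diameter at most $2m^{-n}$, and random variables $X_n(R)\ge0$ with $\E\sum_RX_n(R)=O(n)$. Let $d\in\R$. Almost surely, every $z$ outside a set of dimension at most $d$ (empty if $d<0$) has the following property: for $n$ large enough, $X_n(R)<m^{-dn}$ whenever $\mathrm{dist}(z,R)\le2m^{-n}$.
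\end{lem}

\begin{proof}
The number $M_n$ of rectangles with $X_n(R)\ge m^{-dn}$ has expectation $O(nm^{dn})$. So $\sum_nM_nm^{-d'n}<\infty$ almost surely for each $d'>d$. The exceptional set is the limsup of the $2m^{-n}$-neighborhoods of these rectangles.
\end{proof}

Given $x\in I^\N$ and $\varphi:I\to\R$, write $\varphi_n=\varphi(x_{|n})/n$. We call an infinite set $\mathcal N\subset\N$ \emph{full for $x$} if $\liminf_{n\in\mathcal N}\varphi_n=\liminf_{n\in\N}\varphi_n$ for every $\varphi$. The next lemma is a version of the key observation of \cite{JR}.

\begin{lem}\label{full}
Let $z_1\in[0,1]$. For each large $n$, let $u^n\in I^n$ code an interval at distance less than $m^{-n-2}$ from $z_1$. Then there is $x\in I^\N$ such that $\{n:u^n=x_{|n}\}$ is full for $x$.
\end{lem}

\begin{proof}
Suppose first that $z_1$ has an eventually constant expansion in base $m$. Then its expansions, of which there are at most two, are all eventually constant. For large $n$ the word $u^n$ is a prefix of one of them. Take for $x$ one which occurs infinitely often. All the sequences $\varphi_n$ converge, so we are done.

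Otherwise let $x$ be the expansion of $z_1$. If $x_{n+1}\ne x_{n+2}$, then $z_1$ is at distance at least $m^{-n-2}$ from the endpoints of its interval of generation $n$, so $u^n=x_{|n}$. The sequence $\varphi_n$ is monotone along each run of equal digits, and $\varphi_{n+1}-\varphi_n\to0$. Hence these $n$ form a full set.
\end{proof}

\begin{lem}\label{twoscale}
Let $\mathcal N$ be full for $x$. Let $\kappa,\delta:I\to\R$, $r\in\R$, $b\in[1,1/\theta]$ and $\eta'>0$, and put $\psi=\theta\kappa+r\delta$. It is impossible that for all large $n\in\mathcal N$ some $t\in[\theta n,n]$ satisfies both
\begin{align}
\theta\kappa_t+r\delta_n&\ge b\psi_n+\eta',\label{I1}\\
\theta\kappa_t+r\delta_n&\ge\theta b\psi_t+\eta'.\label{I2}
\end{align}
If $b=1$, the same is true of \eqref{I1} alone.
\end{lem}

\begin{proof}
Choose $\rho\in[0,1]$ with $\rho b+(1-\rho)\theta b=1$; if $b=1$, then $\rho=1$. Adding $\rho$ times \eqref{I1} to $1-\rho$ times \eqref{I2} gives
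$$
\varphi_n-\varphi_t\ge\eta',\qquad\text{where }\varphi=(1-\rho b)r\delta-\rho b\theta\kappa.
$$
This fails along a sequence of $n\in\mathcal N$ on which $\varphi_n$ tends to its lower limit.
\end{proof}

\subsection{Proof of Proposition~\ref{UB}: the sets $E^\le(\alpha)$}
Local dimensions are non-negative, and $f$ is upper semicontinuous. So it is enough to fix rational numbers $\alpha>0$ and $d>f(\alpha)$, and to bound by $d$ the dimension of the set where the upper local dimension is less than $\alpha$. We apply Lemma~\ref{cover} to at most two families. We take a point $z$ of this set which is exceptional for neither of them, and we derive a contradiction.

Take $(q,b,c)$ from Lemma~\ref{mult}. Set $r=q/b$, $s=q/c\in(0,1]$, $\eta=d-q\alpha-\Phi(q,b,c)>0$, and
$$
\delta(i)=\alpha+P_s(i),\qquad\kappa(i)=\Lambda_i(r)-rP_s(i),\qquad\psi=\theta\kappa+r\delta.
$$
We have $\theta b\Lambda_i(r)+(1-\theta)c\Lambda_i(s)=b\psi(i)-q\alpha$. Therefore
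$$
\nu(u)=m^{b\psi(u)-(d-\eta)n}\qquad(u\in I^n)
$$
is a probability vector on $I^n$.

A ball of radius $m^{-n-2}$ meets a bounded number of the rectangles of approximate squares of generation $n$. So there is $\eps>0$ such that, for all large $n$, some approximate square of generation $n$ satisfies
\begin{equation}\label{heavy}
\tm([u^n]\times[v^n])\ge m^{-(\alpha-2\eps)n},\qquad\mathrm{dist}(z,R(u^n,v^n))<m^{-n-2}.
\end{equation}
Let $x$ and $\mathcal N=\{n:u^n=x_{|n}\}$ be given by Lemma~\ref{full}.

\medskip
\noindent{\bf Case (i).} Here $b=1$ and $r=q\le s$. As in \cite{BF1}, subadditivity and Jensen's inequality give $\E(Z(u)^q)\le\E(Z(u)^s)^{q/s}\le m^{qP_s(u)}$. For approximate squares of generation $n$, define
$$
X_n(R(u,v))=\nu(u)\,\tm([u]\times[v])^q\,m^{-\kappa(u_{|k})-qP_s(u)}.
$$
By \eqref{sq}, the sum of these variables has expectation at most $1$. Lemma~\ref{cover} and \eqref{heavy} yield $\kappa(x_{|k})>\theta\kappa(x_{|n})+\eta n$ for all large $n\in\mathcal N$. This implies \eqref{I1} with $t=k$ and $\eta'=\eta/2$, contrary to Lemma~\ref{twoscale}.

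\medskip
\noindent{\bf Case (ii).} Here $s\le r$.

\emph{Step 1: there is no heavy rectangle near $z$.} If $q'>1$ and $\sum_iA_i(q')\ge1$, we may replace $q'$ by $1$, because $\alpha>0$. So we may assume that $\E(Y^{q'})<\infty$. Apply Lemma~\ref{cover} to
$$
X_n(R(w))=m^{-dn}\big(m^{\alpha n}Q(w)\max(1,Y(w))\big)^{q'}\qquad(w\in\A^n).
$$
For large $n$, and $w\in\A^n$ with $\mathrm{dist}(z,R(w))\le2m^{-n}$, we get
\begin{equation}\label{light}
\max\big(Q(w),\tm([w])\big)<m^{-\alpha n}.
\end{equation}

\emph{Step 2: an entropy inequality.} Let $u\in I^n$, $\theta n\le|v|=t\le n$ and $w=(u_{|t},v)$. If $Q(w)>0$, put $G(w)=\log Q(w)-P_s(u_{|t})$ and
$$
X_n(R(u,v))=\nu(u)\big(m^{rG(w)-\kappa(u_{|t})}+m^{sG(w)}\big).
$$
Otherwise put $X_n(R(u,v))=0$. For fixed $u$ and $t$, the sum over $v$ has expectation $2\nu(u)$. So Lemma~\ref{cover} applies. For large $n$, whenever $Q(w)>0$ and $\mathrm{dist}(z,R(u,v))\le2m^{-n}$, it gives
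\begin{equation}\label{ent}
\min\big(\kappa(u_{|t})-rG(w),\,-sG(w)\big)>b\psi(u)+\eta n.
\end{equation}

\emph{Step 3: the intermediate generation.} Let $n\in\mathcal N$ be large, and let $v'$ extend $v^n$. If $|v'|\le n'\le n$, the rectangle $R(x_{|n'},v')$ meets $R(u^n,v^n)$, so it lies within $2m^{-n'}$ of $z$. Thus \eqref{light} and \eqref{ent} apply to these rectangles.

By \eqref{heavy}, one of the numbers in Proposition~\ref{summax} is at least $m^{-(\alpha-\eps)n}$. By \eqref{light}, it is not of the first kind. Hence there are $t\in[k,n]$ and $w=(x_{|t},v')$, with $v'$ extending $v^n$, such that
\begin{equation}\label{G}
-\delta(x_{|n})+\eps n\le G(w)<-\delta(x_{|t}).
\end{equation}
The second inequality is \eqref{light} at generation $t$.

Let $\delta_*=\liminf_n\delta_n$. Along a sequence in $\mathcal N$ on which $\delta_n\to\delta_*$, \eqref{G} gives $(n-t)\delta_*\ge\eps n-o(n)$. Hence $\delta_*>0$, and $\delta(x_{|n})>0$ for all large $n$.

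\emph{Step 4: conclusion.} Since $s\le r$ and $\delta(x_{|n})>0$, both $-rG(w)$ and $-sG(w)$ are at most $r\delta(x_{|n})$. Applying \eqref{ent} at the generations $n'=n$ and $n'=t$, we obtain
$$
t\min(\kappa_t,0)+rn\delta_n>n'(b\psi_{n'}+\eta).
$$
For $n'=n$, divide by $n$ and use $(t/n)\min(\kappa_t,0)\le\theta\kappa_t$. For $n'=t$, multiply by $\theta/t$ and use $(\theta n/t)\,r\delta_n\le r\delta_n$. This gives \eqref{I1} and \eqref{I2} with $\eta'=\theta\eta$, contrary to Lemma~\ref{twoscale}. \qed

\subsection{Proof of Proposition~\ref{UB}: the sets $E^\ge(\alpha)$}
Fix rational numbers $\alpha$ and $d>f_-(\alpha)$. Choose $q<0$ and $b\in[1,1/\theta]$ with $q\alpha+\Phi(q,b,c)<d$, where $c=q/s_0$. Keep the notation above; now $r<0$ and $s=s_0$. Step 2 is unchanged.

Suppose that $z=\Pi(x,y)$, with $(x,y)\in\widetilde K$, satisfies \eqref{ent} and has lower local dimension larger than $\alpha$. Then $\tm(B_n(x,y))\le\mu(B(z,2m^{-n}))\le m^{-(\alpha+\eps)n}$ for some rational $\eps>0$ and all large $n$. Proposition~\ref{unif} gives $G(x_{|k},y_{|k})\le-\delta(x_{|n})$, that is, $-rG(x_{|k},y_{|k})\le r\delta(x_{|n})$. By \eqref{ent},
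$$
k\kappa_k+rn\delta_n>n'(b\psi_{n'}+\eta)\qquad\text{for }n'\in\{k,n\}.
$$
Dividing by $n$, we get \eqref{I1} and \eqref{I2} for all large $n$, with $t=k$ and $\eta'=\theta\eta/2$. This contradicts Lemma~\ref{twoscale} with $\mathcal N=\N$. We conclude by upper semicontinuity of $f_-$. \qed

\section{Proof of the theorems: Lower bound}\label{LOW}

For $s\in(0,1]$ and $\lambda\in(1,2]$, put
$$
g_s(i)=\Lambda_i(s)+(1-s)\Lambda_i'(s),\qquad\xi(i)=\Lambda_i(\lambda s)-\lambda\Lambda_i(s).
$$
A word $u$ over $I$ is \emph{$(s,\lambda,C)$-regular} if $\sum_{t=0}^{|u|}m^{\xi(u_{|t})}\le C$. The following estimate is proved in Section~\ref{MEST}.

\begin{pro}\label{pz}
Given $s,\lambda,C$, there is $c_1>0$ with the following property. For each $\eps>0$ and $n$ large enough, every $(s,\lambda,C)$-regular word $u$ with $|u|\le n$ satisfies $\P(Z(u)\ge m^{g_s(u)-\eps n})\ge c_1$.
\end{pro}

\begin{rem}\label{gs}
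Suppose that $\Lambda_p(0)>0$. The function $\Lambda_p(s)-s\Lambda_p'(s)$ is non-increasing on $[0,1]$. Let $s_p\in(0,1]$ be the supremum of the points where it is positive. If $0<s<s_p$, then $\xi(p)<0$ for $\lambda$ close to $1$. Either $s_p=1$ or $\Lambda_p'(s_p)=P_{s_p}(p)$. In both cases $g_s(p)\to P_{s_p}(p)=F(p)$ as $s\to s_p$.
\end{rem}

\subsection{Auxiliary measures}
Let $\Gamma$ be the set of pairs $\gamma=(p,r)$ such that $p\in\Delta$ has positive entries, $r\ge0$ (or $r\in\R$ under $(\mathcal H)$), and $H(p)+h(\tau_\gamma)>0$. Here $\tau_\gamma=(p,\Lambda_p'(r))$, so that $h(\tau_\gamma)=\Lambda_p(r)-r\Lambda_p'(r)$. Put $W^\gamma_{i,j}=p_iW_{i,j}^r/A_i(r)$ for $i\in I$. Define a law $\widehat\P_\gamma$ for a triple $(i,j,W)$ by
$$
\widehat\E_\gamma(\phi)=\E\sum_{i,j}W^\gamma_{i,j}\,\phi(i,j,W).
$$
Under this law the digit $i$ has distribution $p$, and
\begin{equation}\label{means}
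\widehat\E_\gamma\log W_{i,j}=\Lambda_p'(r),\qquad\widehat\E_\gamma\log W^\gamma_{i,j}=-H(p)-h(\tau_\gamma)<0.
\end{equation}

Call a column \emph{branching} if it has two positive weights with positive probability. Fix $c_0>0$ such that, with positive probability, two weights are at least $c_0$, and such that the same is true within each branching column.

Let $\Gamma_J$ consist of the first $J$ terms of a dense sequence in $\Gamma$. Write $\|W\|=\sum W_{i,j}$. Since $\Gamma_J$ is finite, we can choose $\lambda_J\in(1,2]$, and then an increasing sequence $C_J\ge J!$, such that for all $\gamma\in\Gamma_J$:
\begin{itemize}
\item[(C1)] $\lambda_J\ge1+1/C_J$, $\ \E\sum(W^\gamma_{i,j})^{\lambda_J}\le\exp(-2/C_J)$, and $\mathrm{Var}\|W^\gamma\|\le C_J^2$.
\item[(C2)] $\widehat\E_\gamma\exp(|X|/C_J)\le2$ when $X$ is any of $1$, $\log p_i$, $\log W_{i,j}$, $\log W^\gamma_{i,j}$, $\log^+\|W\|$, $\log^+\|W^\gamma\|$.
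\item[(C3)] Each of the following events has $\widehat\P_\gamma$-probability at least $1/C_J$: that $(i,j)$ is a given cell whose weight is not almost surely zero; that a cell other than $(i,j)$ has weight at least $c_0$; and, given that $i$ is a prescribed branching column, that such a cell exists in column $i$.
\end{itemize}

Let $L_n=C_1+\ln n$, and let $J(n)$ be the largest $J$ with $C_J\le L_n$. Let $\G$ be the compact set of sequences $\g=(\gamma_n)\in\prod_n\Gamma_{J(n)}$ which are constant on each level set of $J(\cdot)$. These sequences have at most $J(n)!\le L_n$ distinct prefixes of length $n$. We write $\gamma_n=(p^{(n)},r_n)$.

Define $Q_\g$ like $Q$, using $W^{\gamma_t}$ at generation $t$. For $w\in\A^n$ and $N\ge n$, let $Y_{\g,N}(w)$ be the sum, over the descendants of $w$ of generation $N$, of the products of the weights of generations $n+1,\dots,N$. This is a martingale in $N$, of mean $1$. Put
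$$
V_N(w)=\sup_{\g\in\G}|Y_{\g,N+1}(w)-Y_{\g,N}(w)|,\qquad Y^*(w)=1+\sum_{N\ge n}V_N(w).
$$
The inequality of von Bahr and Esseen \cite{vBE} states that $\E|\sum X_t|^\lambda\le2\sum\E|X_t|^\lambda$ for martingale differences $X_t$ and $\lambda\in[1,2]$. We apply it conditionally on the first $N$ generations, use (C1), and sum over the prefixes of $\g$. This gives
\begin{equation}\label{incr}
\|V_N(w)\|_{\lambda_{J(N+1)}}\le2L_{N+1}^2\exp\big(-(N-n)/L_{N+1}\big).
\end{equation}
So $\E\,Y^*(w)=O(n^2)$. Almost surely, $Y_{\g,N}(w)$ converges uniformly on $\G$ to a continuous function $Y_\g(w)\le Y^*(w)$, of mean $1$. Thus the measures
$$
\tm_\g([w])=Q_\g(w)Y_\g(w)\qquad(\g\in\G)
$$
are defined simultaneously. They are carried by $\widetilde K$.

Define a probability $\widehat\P^\g_n$ on pairs (weights, $w\in\A^n$) by $\widehat\E_n^\g(\phi)=\E\sum_{w\in\A^n}Q_\g(w)\phi(\cdot,w)$. Under this law, the variables $(w_t,W(w_{|t-1}))$, $1\le t\le n$, are independent with laws $\widehat\P_{\gamma_t}$. We call them the \emph{spine}. Given the spine, all the other weight vectors are independent copies of $W$.

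Consider events $\mathcal B_n^\g$, depending on $\g$ only through $\gamma_1,\dots,\gamma_n$. We call them \emph{negligible} if $\sup_\g\widehat\P^\g_n(\mathcal B_n^\g)=O(\exp(-n^{1/4}))$.

\begin{lem}\label{transfer}
Let $(\mathcal B_n^\g)$ be negligible. Almost surely, for all $\g\in\G$ and $\tm_\g$-almost every $\omega$, the event $\mathcal B_n^\g$ occurs at $w=\omega_{|n}$ for only finitely many $n$.
\end{lem}

\begin{proof}
We have
$$
\E\sup_\g\tm_\g\{\omega:\mathcal B_n^\g\text{ occurs at }\omega_{|n}\}\le L_n\sup_\g\widehat\E^\g_n\big(Y^*(w)\mathbf 1_{\mathcal B_n^\g}\big).
$$
The subtree rooted at $w$ keeps its original law under $\widehat\P_n^\g$, so \eqref{incr} applies. For $N\le2n$, H\"older's inequality bounds the contribution of $V_N(w)$ by $2L_{2n+1}^2\widehat\P^\g_n(\mathcal B_n^\g)^{1/(2L_{2n+1})}$. For $N>2n$ it is at most $2L_{N+1}^2\exp(-N/(2L_{N+1}))$. The resulting bound is summable in $n$. We conclude by the Borel--Cantelli lemma for $\tm_\g$.
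\end{proof}

\subsection{Typical points}
Given $s,\lambda,C$ and $x$, we say that $t\in[k,n)$ is \emph{$n$-good} if $x_{t+1}$ is branching and $x_{t+2}\cdots x_n$ is $(s,\lambda,C)$-regular.

\begin{lem}\label{typ}
Almost surely, for all $\g\in\G$ and $\tm_\g$-almost every $\omega=(x,y)$, the following properties hold for all rational $s,\lambda,C$ and $\eps>0$, once $n$ is large enough.
\begin{itemize}
\item[(a)] Each of $\#\{t\le n:x_t=i\}$, $\sum_{t\le n}\log p^{(t)}_{x_t}$, $\log Q(\omega_{|n})$ and $\log Q_\g(\omega_{|n})$ is within $\eps n$ of its $\widehat\P_n^\g$-expectation.
\item[(b)] We have
\begin{align*}
\tm(B_n(\omega))&\le m^{\eps n}\max_{k\le t\le n}Q(\omega_{|t})\,m^{P_s(x_{t+1}\cdots x_n)},\\
\tm_\g(B_n(\omega))&\le m^{\eps n}\max_{k\le t\le n}Q_\g(\omega_{|t})\prod_{t<t'\le n}p^{(t')}_{x_{t'}}.
\end{align*}
\item[(c)] $\tm([\omega_{|n}])\ge c_0\min\{Q(\omega_{|t}):n\le t\le n+\sqrt n\}$.
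\item[(d)] If there are at least $\sqrt n$ $n$-good times, then one of the first $\lceil\sqrt n\rceil$ of them satisfies
$$
\tm(B_n(\omega))\ge c_0\,Q(\omega_{|t})\,m^{g_s(x_{t+2}\cdots x_n)-\eps n}.
$$
\item[(e)] The sequence $x$ is not constant on $[n,n+\sqrt n]$, unless only one column can be occupied. The same holds for $y$, unless only one row can be occupied.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{transfer}, it suffices to show that each property fails only on a negligible event. We use $\widehat\P^\g_n$ for (a), (b) and (d), and $\widehat\P^\g_{2n}$ for (c) and (e). We denote the digits of the spine by $x_t,y_t$.

(a) These are sums of independent variables controlled by (C2). Bernstein's inequality bounds the probability of failure by $2\exp(-c(\eps)n/L_n^2)$.

(b) Group the cylinders of generation $n$ in $B_n$ according to the time at which they leave the spine:
$$
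\tm(B_n)=Q(w)Y(w)+\sum_{t=k}^{n-1}\sum_{j\ne y_{t+1}}Q(w_{|t})\,W_{x_{t+1},j}(w_{|t})\,Z_{t,j}.
$$
Given the spine, $Y(w)$ is a copy of $Y$, and the $Z_{t,j}$ are independent copies of $Z(x_{t+2}\cdots x_n)$. Recall that $\E(Z(u)^s)\le m^{sP_s(u)}$. By Markov's inequality and (C2), outside a negligible event we have, for all $t$ and $j$,
$$
Y(w)\le m^{\eps n/4},\qquad\|W(w_{|t})\|\le m^{\eps n/4},\qquad Z_{t,j}\le m^{P_s(x_{t+2}\cdots x_n)+\eps n/4}.
$$
This proves the first bound.

For the second, bound $\tm_\g(B_n)$ by the sum of $Q_\g(w')Y^*(w')$ over the cylinders $[w']\subset B_n$ of generation $n$. This sum depends only on $\gamma_1,\dots,\gamma_n$, and we decompose it in the same way. The analogue of $Z_{t,j}$ has conditional expectation $O(n^2)\prod_{t+2\le t'\le n}p^{(t')}_{x_{t'}}$. By (C2), both $\|W^{\gamma_{t+1}}(w_{|t})\|$ and $1/p^{(t+1)}_{x_{t+1}}$ are at most $m^{\eps n/4}$ outside a negligible event. Markov's inequality concludes as before.

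(c) For $n\le t\le n+\sqrt n$, consider the event that $w_{|t}$ has a child off the spine with weight at least $c_0$ and with $Y\ge1$. These events are independent. By (C3), each has probability at least $\P(Y\ge1)/L_{2n}$, and $\P(Y\ge1)>0$. Any one of them implies (c).

(d) Condition on $x_{|n}$. For a good time $t$, consider the event that some $j\ne y_{t+1}$ satisfies $W_{x_{t+1},j}(w_{|t})\ge c_0$ and $Z_{t,j}\ge m^{g_s(x_{t+2}\cdots x_n)-\eps n}$. These events are conditionally independent. By (C3) and Proposition~\ref{pz}, each has probability at least $c_1/L_n$. So (d) fails with probability at most $\exp(-c_1\sqrt n/L_n)$.

(e) By (C3), each digit differs from the previous one with conditional probability at least $1/L_{2n}$.
\end{proof}

\subsection{Proof of Proposition~\ref{LB}}
Let $\tau=(p,e)\in\T_*$.

\emph{Step 1: choice of $\g$.} For $0<\rho\le1$ let $(p',e')=(1-\rho)\tau+\rho\tau_0$. The entries of $p'$ are positive, and $D(p',e')>0$ by concavity. Since $h(\tau)>-\infty$, we have $e\le\Lambda_p'(+\infty)$. We also have $e\ge\Lambda_p'(0)$, or $e\ge\Lambda_p'(-\infty)$ under $(\mathcal H)$. If some $\Lambda_i$ is not affine, then $\Lambda_{p^0}'$ is strictly increasing, and it follows that $e'=\Lambda'_{p'}(r)$ for some allowed $r$. If all are affine, this holds with $r=0$. So $(p',e')=\tau_\gamma$ for some $\gamma\in\Gamma$.

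As $h$ is concave and upper semicontinuous, $h(p',e')\to h(\tau)$ as $\rho\to0$. By density, there is $\g\in\G$ such that
\begin{equation}\label{lim}
\tau_{\gamma_n}\to\tau\qquad\text{and}\qquad h(\tau_{\gamma_n})\to h(\tau).
\end{equation}
This is a tail property, so $\g$ can be found in any prescribed cylinder of $\G$.

\emph{Step 2: masses of approximate squares.} Let $\omega$ satisfy Lemma~\ref{typ}. By (a), \eqref{means} and \eqref{lim}, the digits of $x$ have frequencies $p$, and
$$
\frac{\log Q(\omega_{|n})}n\to e,\qquad\frac{\log Q_\g(\omega_{|n})}n\to-H(p)-h(\tau),\qquad\frac1n\sum_{t\le n}\log p^{(t)}_{x_t}\to-H(p).
$$
So the exponents in (b) are affine in $t$ up to $o(n)$. Taking the infimum over $s$, we get
\begin{equation}\label{limsup}
\limsup_{n}\frac{\log\tm(B_n(\omega))}n\le-a(\tau),\qquad\limsup_n\frac{\log\tm_\g(B_n(\omega))}n\le-D(\tau).
\end{equation}
We claim that the first sequence converges to $-a(\tau)$. If $F(p)\le e$, this follows from (c), since $[\omega_{|n}]\subset B_n(\omega)$.

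If $F(p)>e$, then $\Lambda_p(0)>0$ by Lemma~\ref{cont}. Fix a small rational $\eps>0$. By Remark~\ref{gs}, choose rational $s,\lambda$ with $g_s(p)>F(p)-\eps$ and $\xi(p)=-2\chi<0$. The sequence $X_t=\xi(x_{|t})+\chi t$ has increments bounded by a constant $M$, and $X_t/t\to-\chi$. We count its future records, as in Pliss's lemma. Let
$$
\mathcal R=\{t:\ X_{t'}<X_t\text{ for all }t'>t\}.
$$
For $\zeta>0$, the last $t$ with $X_t\ge-\zeta$ belongs to $\mathcal R$. It satisfies $X_t<-\zeta+M$, and $t\sim\zeta/\chi$ as $\zeta\to\infty$. Hence $\mathcal R\cap[k,k+\eps n]$ has at least a constant times $n$ elements when $n$ is large.

Each such $t$ is $n$-good, for any rational $C\ge m^M/(1-m^{-\chi})$. Indeed, $\xi(x_{t+2}\cdots x_{t+1+j})\le M-\chi j$ for all $j\ge0$. Moreover $\xi(x_{t+1})<0$, whereas Jensen's inequality gives $\xi(i)\ge0$ for a non-branching column. So (d) yields
$$
\liminf_n\frac{\log\tm(B_n(\omega))}n\ge\theta e+(1-\theta)F(p)-O(\eps),
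$$
and the claim follows.

\emph{Step 3: Euclidean balls.} Let $z=\Pi(\omega)$. By (e), there are radii $\rho_n=m^{-n-o(n)}$ such that
$$
\widetilde K\cap\Pi^{-1}B(z,\rho_n)\subset B_n(\omega)\subset\Pi^{-1}B(z,2m^{-n}).
$$
Hence $z\in E(\mu,a(\tau))$. By \eqref{limsup}, the lower local dimension of $\Pi_*\tm_\g$ at $z$ is at least $D(\tau)$. If $\tm_\g\ne0$, the mass distribution principle shows that these points $z$ form a non-empty set of dimension at least $D(\tau)$.

\emph{Step 4: probability one.} The total mass of $\tm_\g$ has mean $1$ and is continuous in $\g$. So there is a cylinder $\mathcal U\subset\G$ such that, with positive probability, $\tm_\g\ne0$ for all $\g\in\mathcal U$. On this event, Steps 1 to 3 apply to all $\tau\in\T_*$ at once.

On $\{\mu\ne0\}$, the number of $w\in\A^n$ with $Q(w)>0$ tends to infinity almost surely. Hence, almost surely on $\{\mu\ne0\}$, this event occurs for the subtree rooted at some $w$ with $Q(w)>0$. Let $z$ be one of the points obtained for $\mu^w$, and let $S_w=S_{w_1}\circ\cdots\circ S_{w_{|w|}}$. By (e), each coordinate of $z$ lies in $(0,1)$, unless that coordinate is constant on $K$. So $\mu$ coincides with $Q(w)\,\mu^w\circ S_w^{-1}$ near $S_w(z)$. As $S_w$ is bi-Lipschitz, it preserves local and Hausdorff dimensions. This proves Proposition~\ref{LB}. \qed

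\section{Moment estimates}\label{MEST}

\subsection{Proof of Proposition~\ref{summax}}
Fix $u\in I^N$ with $N<n$. Consider the tree of words $v$ over $\{0,\dots,\ell-1\}$ of length at most $N$. Attach one leaf $v^\dagger$ to each word of length $N$. Put
$$
U(v)=\big(Q(u_{|t},v)\,m^{-P_s(u_{|t})}\big)^s\quad(t=|v|),\qquad U(v^\dagger)=U(v)Y(u,v)^s.
$$
Thus $U$ equals $1$ at the root and is a product of factors along each path. The families of factors issuing from distinct vertices are independent. The sum of each family has expectation at most $1$.

For $L\ge1$, let $U_L=U$ at a vertex if $U\le L$ there and at all its ancestors, and let $U_L=0$ otherwise. Let $X$ be the sum of $U_L$ over the leaves, so that $\E(X)\le1$.

Fix $j$ leaves, not necessarily distinct, and condition on the factors issuing from all their ancestors. This determines $U_L$ at these leaves. The set of all leaves splits into at most $j\ell n$ subtrees, rooted at the chosen leaves or at the vertices hanging off their paths. Each subtree contributes at most $L$ to the conditional expectation of $X$. Summing over the $j$ leaves gives
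$$
\E(X^{j+1})\le j\,\ell nL\,\E(X^j),\qquad\text{hence}\qquad\E(X^j)\le(j-1)!\,(\ell nL)^{j-1}.
$$
It follows that $\E\exp(X/(2\ell nL))-1\le1/L$, and therefore
$$
\P(X>2\ell n^3L)\le\frac1{L(\exp(n^2)-1)}.
$$

Sum this over $L=1,2,4,\dots$, and take for $L$ the first power of $2$ which is at least $\max U$. For this $L$ nothing is truncated, so subadditivity gives $(Z(u)m^{-P_s(u)})^s\le X$. Thus, outside an event of probability $2/(\exp(n^2)-1)$,
$$
\big(Z(u)m^{-P_s(u)}\big)^s\le4\ell n^3\max U.
$$
There are at most $(m\ell)^n$ approximate squares of generation $n$. The proposition follows from \eqref{sq} and the Borel--Cantelli lemma. \qed

\subsection{Proof of Proposition~\ref{pz}}
The sums $M_t=\sum_{|v|=t}Q(u_{|t},v)^sm^{-\Lambda_{u_{|t}}(s)}$ form a martingale of mean $1$. Apply the von Bahr--Esseen inequality to its increments, and then within each increment. With $M=M_{|u|}$, this gives
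$$
\E|M-1|^\lambda\le4\sum_{t<|u|}m^{\xi(u_{|t})}\cdot\max_{i\in I}\E\Big|\sum_j\frac{W_{i,j}^s}{A_i(s)}-1\Big|^\lambda.
$$
So $\|M\|_\lambda$ is bounded uniformly over the regular words.

Let $M'$ be the part of the sum $M$ which comes from the words $v$ with $Y(u,v)\ge1$ and $\log Q(u,v)\ge\Lambda_u'(s)-\eps n/2$. Under the probability $\phi\mapsto\E\sum_vQ(u,v)^sm^{-\Lambda_u(s)}\phi$, the variable $\log Q(u,v)$ has mean $\Lambda_u'(s)$ and variance $O(n)$. By Chebyshev's inequality, $\E(M')\ge c_2:=\P(Y\ge1)/2$ for $n$ large enough. H\"older's inequality then gives
$$
c_2/2\le\|M\|_\lambda\,\P(M'\ge c_2/2)^{1-1/\lambda}.
$$
Since $Z(u)\ge M'\,m^{g_s(u)-\eps n/2}$, the proposition follows. \qed

\subsection{Proof of Proposition~\ref{unif}}
By \eqref{sq} and the Borel--Cantelli lemma, it suffices to show the following. For all $\eps,B>0$ and $n$ large enough, every word $u$ over $I$ with $|u|\le n$ satisfies
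\begin{equation}\label{super}
\P\big(Z(u)<m^{P_{s_0}(u)-4\eps n}\big)\le m^{-Bn}.
\end{equation}
A letter $i$ whose column has a single cell only multiplies $Z(u)$, in law, by the constant $m^{P_{s_0}(i)}$. So we may delete these letters. If there is no branching column, then $Y=1$ and we are done.

For a branching $i$ we have $\Lambda_i(0)>0$. By (H3), the number $s_p$ of Remark~\ref{gs} equals $s_0$ when $p$ is the Dirac mass at $i$. So we can choose $s<s_0$ and $\lambda$ such that $g_s(i)\ge P_{s_0}(i)-\eps$ and $\xi(i)<0$ for all branching $i$. All words made of branching letters are then $(s,\lambda,C)$-regular, with a single $C$.

Let $N=\lceil\zeta n\rceil$, where $\zeta>0$ is small. Append $N$ branching letters to $u$, and write the result as $u'u''$ with $|u'|=N$. Then $Z(u)\ge Z(u'u'')$ and $|u''|\le n$. By (H2), at least $2^N$ words $v$ have $Q(u',v)>0$. With $\rho=(B+2)/\eps$, we have
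$$
\P\big(\exists\,v:\ 0<Q(u',v)<m^{-\eps n}\big)\le m^{-\rho\eps n}\max_iA_i(-\rho)^N\le m^{-(B+1)n}
$$
if $\zeta$ is small enough, by (H1). By Proposition~\ref{pz} and independence, one of these $2^N$ words satisfies $Z^{(u',v)}(u'')\ge m^{g_s(u'')-\eps n}$, except with probability $(1-c_1)^{2^N}$. Outside these two events,
$$
Z(u)\ge m^{g_s(u'')-2\eps n}\ge m^{P_{s_0}(u)-3\eps n-O(N)}.
$$
Taking $\zeta$ small gives \eqref{super}. \qed

\section{Final remarks}\label{FIN}

We have not determined the decreasing part of the spectrum without $(\mathcal H)$. If (H2) fails, a stack can be emptied at a merely exponential cost, and Proposition~\ref{unif} is false in general. If (H3) fails, $F$ need not be affine, and the typical size of $Z(u)$ may depend on the order of the digits of $u$. We do not know whether the variational principle of Theorem~\ref{DEC} survives in the latter case.

Lemma~\ref{twoscale} is specific to two contraction ratios. The multifractal analysis of Mandelbrot measures on the sponges of \cite{BF2} with three or more distinct ratios remains open.

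\end{document}
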